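# The minimum duration of line-selective Deutsch-Jozsa gates for any spectrum and any accuracy

Claude

*Autonomous unpublished manuscript*

## Abstract

The time needed to evaluate a Boolean function on an NMR quantum computer by simultaneous line-selective irradiation is determined up to absolute constant factors. The result holds for any number of spins, any arrangement of lines, any function and any error from zero to 1/4. The time is given by an explicit measure of how the lines crowd around the frequencies at which the function changes value. A pulse of this duration is constructed, and a matching lower bound is proved for all pulse shapes. The same measure gives the number of function calls needed, at every error level, for every generalization of the Deutsch-Jozsa problem in which the promise and the answer depend only on how often the function equals 1.

## 1 Introduction

In a weakly coupled spin system, each line in the multiplet of one spin belongs to a definite state of the others. Irradiating several lines at once therefore performs many controlled operations together. Linden, Barjat and Freeman [1] used this to run the Deutsch-Jozsa algorithm [2] on three spins with approximate gates. They suggested that more spins would need no more time, the limit being set by the smallest coupling constant. Later work extended the use of transition-selective pulses and thermal initial states [3, 4, 5].

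The shortest possible duration has been studied in special cases. Time-optimal selective pulses have been derived for two lines [6, 7], and multiplexed gates with residual crosstalk for regularly spaced lines [8]. Pulse design can be reduced to the choice of a bounded polynomial [9, 10]. Approximations to a step function then give error ε in a time of order log(1/ε)/γ, where γ is the least distance between lines that must be treated differently [11, 12]. Classical interpolation gives exact profiles in a time of order 1/δ, where δ is the least distance between any two lines. Both estimates can be arbitrarily far from the truth when the lines form clusters, as they do in large multiplets.

Here we find the correct order for every individual spectrum, function and error. To our knowledge no such characterization has been given before.

Consider n control spins coupled to a target spin R, and let only R be irradiated during the evaluation, as in [1]. For the control state x ∈ {0,1}ⁿ the line of R has angular offset $\lambda(x)=\lambda_0+2\pi\sum_j J_jx_j$. The propagator $U_\lambda$ of R is generated by

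$$H_\lambda(t)=\tfrac12\big(\lambda Z+u_x(t)X+u_y(t)Y\big),\tag{1}$$

where X, Y, Z are the Pauli matrices. The waveform u is bounded and piecewise continuous, with no preset limit on its amplitude. Terms involving only the controls commute with (1) and contribute known phases, which we disregard. Inputs that share a line cannot be told apart, so we regard f as a function from the set Λ of distinct lines to {0,1}.

For any n the procedure of [1] has four stages.

**[1] Preparation:** The sample is left in thermal equilibrium.

**[2] Excitation:** A hard π/2 pulse creates transverse magnetization on every spin.

**[3] Evaluation:** One waveform produces $U_\lambda=(iX)^{f(\lambda)}$ on all the lines.

**[4] Observation:** The coherence between control states x and x′ that differ in one bit is multiplied by $U_{\lambda(x)}U_{\lambda(x')}^\dagger$. This is the identity if f(x) = f(x′), and is traceless otherwise. Thus all control signals survive for a constant function, and some vanish for a balanced one.

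Only stage [3] takes an appreciable time. For non-constant f and 0 ≤ ε ≤ 1/4, let $T_\varepsilon(f)$ be the infimum of the durations of waveforms for which

$$\big\|U_\lambda-(iX)^{f(\lambda)}\big\|\le\varepsilon\qquad\text{for all }\lambda\in\Lambda.\tag{2}$$

To describe $T_\varepsilon$ we first count the lines that are distinct at accuracy ε. For a bounded interval I of length |I| > 0, let $N_\varepsilon(I)$ be the least k ≥ 0 for which there are real points $y_1,\dots,y_k$ with

$$\prod_{j=1}^k\frac{|\lambda-y_j|}{|I|}\le\varepsilon\qquad\text{for all }\lambda\in\Lambda\cap I.\tag{3}$$

This number vanishes only if I contains no line, and $N_0(I)$ is the number of lines in I. By placing all the points at the centre of I, or by repeating each point j times, we find

$$N_\varepsilon(I)\le\lceil\log_2(1/\varepsilon)\rceil,\qquad N_{\varepsilon^j}(I)\le jN_\varepsilon(I).\tag{4}$$

Call I **σ-crowded** if $N_\varepsilon(I)\ge\sigma|I|$. An **edge** is the midpoint of two consecutive lines on which f differs. Call σ > 0 **admissible** if, for every edge z and every finite family of disjoint σ-crowded intervals,

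$$\sum_I\left(\frac{|I|}{|I|+\operatorname{dist}(z,I)}\right)^2\le\frac14.\tag{5}$$

Let $D_\varepsilon(f)$ be the infimum of the admissible σ. These definitions make sense for any locally finite Λ. Throughout, c and C denote positive absolute constants, which may change from line to line.

**Theorem 1.** *For every finite Λ, every non-constant f and every 0 ≤ ε ≤ 1/4,*

$$c\,D_\varepsilon(f)\le T_\varepsilon(f)\le C\,D_\varepsilon(f).\tag{6}$$

Sums such as (5) were introduced by Beurling and Malliavin [13]. Their density is asymptotic and vanishes for every finite set. The present problem needs a finite version, with uniform constants and an error tolerance.

One elementary estimate will be used several times. Suppose that disjoint intervals have lengths at most ℓ, and that each contains a point at distance at least a from z. Then

$$\sum_I\left(\frac{|I|}{|I|+\operatorname{dist}(z,I)}\right)^2\le\ell\int_{\mathbb R}\frac{dt}{\max(a,|t-z|)^2}=\frac{4\ell}{a}.\tag{7}$$

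Also, (5) forces |I| ≤ dist(z, I). Any interval of length 1/σ containing a line is crowded, so for admissible σ every line is at least 1/σ from every edge. Combining these remarks with (4) and $N_\varepsilon(I)\le1+|I|/\delta$ gives

$$\frac2\gamma\le D_\varepsilon(f)\le\min\left\{\frac{32\lceil\log_2(1/\varepsilon)\rceil}{\gamma},\ \frac{33}{\delta}\right\}.\tag{8}$$

Both earlier estimates are thus contained in Theorem 1. At fixed error the duration is of order 1/γ for any number of spins, so the suggestion of [1] holds with γ in place of the smallest coupling. For exact gates the number of lines also matters. If M lines span a width W, the interval they span cannot be crowded at an admissible σ, and hence $T_0\ge cM/W$.

As an example, take the n-fold controlled gate with f = 1 only at x = 0. Let J ≤ Jⱼ ≤ 2J, with all 2ⁿ lines distinct. We claim that **$T_0$ is of order $2^n/(nJ)$, however small δ may be.** The lower bound has just been given. For the upper bound put λ₀ = 0 and 2πJ = 1, and try σ = K2ⁿ/n.

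At most $2^{0.82n}$ lines lie in [0, n/4]. A crowded interval with no line beyond n/4 therefore has length at most C/K, and by (7) such intervals contribute at most C/K to (5). The other crowded intervals have length at most n/K and contain a point at least n/8 from the edge, so they contribute at most 32/K. A large absolute K therefore makes σ admissible.

A second example shows why (5) contains a sum. Put one line at 0 with f = 1. For j = 1, …, m, with m > 4, put $2^j$ lines with f = 0 in $[2^j,2^j+1/m]$. Only O(r) lines lie within any distance r of the edge, so a simple count would suggest a bounded duration. However, for 2 ≤ σ ≤ 2m the intervals $[2^j,2^j+2^j/\sigma]$ are disjoint and crowded at ε = 0. They contribute at least m/(4σ²) to (5), and hence $T_0\ge c\sqrt m$. These cases are collected in Table 1.

## 2 Pulse Realization

Let $B_\tau$ be the class of entire functions that are real on the real axis and satisfy $|g(\zeta)|\le e^{\tau|\operatorname{Im}\zeta|}$. We use two classical facts [14]. By the Phragmén-Lindelöf principle, a function of exponential type at most τ that is real and bounded by 1 on the real axis belongs to $B_\tau$. By Bernstein's inequality, such a function has $|g^{(k)}|\le\tau^k$ on that axis.

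The main task is to show that, for finite Λ and admissible σ, there is a profile

$$b\in B_{C\sigma}\quad\text{with}\quad|b(\lambda)-f(\lambda)|\le\varepsilon^2/100\quad\text{for all }\lambda\in\Lambda.\tag{9}$$

Choose units in which σ = 1. The first four steps treat a single edge, placed at the origin.

**[1⋆] Covering:** Consider the dyadic intervals $[j2^i,(j+1)2^i)$ with i ≥ 0. Every line lies in a crowded one of length 1, and crowded intervals have bounded length. The maximal crowded dyadic intervals thus form a finite disjoint cover of Λ. Write $\ell_I=|I|$ and $d_I=\operatorname{dist}(0,I)$. By (5),

$$\ell_I\le d_I,\qquad\sum_I\ell_I^2/d_I^2\le1.\tag{10}$$

The dyadic parent of I is not crowded. We can therefore attach to I fewer than $2\ell_I$ points y such that

$$\prod_{y\text{ attached to }I}\frac{|\lambda-y|}{2\ell_I}\le\varepsilon\qquad\text{for all }\lambda\in\Lambda\cap I.\tag{11}$$

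Moving each y to the nearest point of the closure of I preserves (11), and we do so.

**[2⋆] Broadening:** We shall put a notch at each y. The widths must vary slowly, and we arrange this by a regularization of the kind used in proofs of the Beurling-Malliavin multiplier theorem [15].

Let $\mathcal I_j$ consist of the covering intervals with $2^j\le d_I<2^{j+1}$. They lie in $2^j\le|t|\le2^{j+2}$. For each non-empty $\mathcal I_j$ put

$$h_j(t)=\max_{I\in\mathcal I_j}\frac{\ell_I^3}{(\ell_I+\operatorname{dist}(t,I))^2}.$$

Then $h_j\ge\ell_I$ on the closure of each $I\in\mathcal I_j$. Moreover $h_j\le2^{j+1}$ everywhere and $\int h_j\le3\sum_{\mathcal I_j}\ell_I^2$.

Write h for $h_j$. If I attains the maximum at t, then $\ell_I+\operatorname{dist}(t,I)\ge h(t)$. Using the same I at another point x gives

$$h(x)\ge\frac{h(t)^3}{(h(t)+|x-t|)^2}.\tag{12}$$

If |x − t| ≤ h(x), then (12) with x and t exchanged gives h(t) ≥ h(x)/4. If |x − t| > h(x), then (12) gives $h(t)\le4h(x)^{1/3}|x-t|^{2/3}$, as one sees by treating h(t) ≤ |x − t| and h(t) > |x − t| separately. Integrating over the two ranges,

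$$K_j(x):=\sum_{I\in\mathcal I_j}\int_I\frac{h_j(t)\,dt}{h_j(t)^2+(x-t)^2}\le8+24.$$

For a given x, at most five indices j have $2^{j-1}\le|x|\le2^{j+3}$. For every other j we have $|x-t|\ge2^{j-1}$ in the integral, and so $K_j(x)\le48\sum_{\mathcal I_j}\ell_I^2/d_I^2$. By (10), $\sum_jK_j(x)\le C$.

For y attached to $I\in\mathcal I_j$, set $w_y=h_j(y)$. If t ∈ I, then $|t-y|\le\ell_I\le\min(w_y,h_j(t))$. By (12), $w_y$ and $h_j(t)$ are then within a factor 4 of each other. Since fewer than 2|I| points are attached to I, comparison with the integrals gives

$$\sum_y\frac{w_y}{w_y^2+(x-y)^2}\le C\qquad\text{for all real }x.\tag{13}$$

**[3⋆] Suppression:** Put $\eta_y=4w_y/|y|$, which is at most 8. Let $p_y$ be whichever of $y/(1\pm i\eta_y)$ lies in the lower half-plane. For real x define

$$R(x)=\prod_y\frac{(x-y)^2}{(x-y)^2+\eta_y^2x^2}=\prod_y\frac{(1-x/y)^2}{|1-x/p_y|^2}.$$

Every factor is at most 1. If λ ∈ I and y is attached to I, then |λ| ≥ |y|/2, so $\eta_y|\lambda|\ge2\ell_I$. Hence R(λ) ≤ ε² by (11).

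We now replace R by an entire function. The Poisson kernel of $p_y$ is

$$P_y(t)=\frac{|\operatorname{Im}p_y|}{\pi|t-p_y|^2}=\frac{4w_y}{\pi\,[(t-y)^2+\eta_y^2t^2]}.$$

Since $w_y\le\eta_y|t|/4+2|t-y|$, estimate (13) bounds $\sum_yP_y$. There is thus an absolute constant A such that the density $\nu=A-2\sum_yP_y$ lies between A/2 and A.

For Im ζ ≥ 0, the Poisson formula and the identity $\mathrm{p.v.}\int\log|1-\zeta/t|\,dt=\pi\operatorname{Im}\zeta$ give

$$V(\zeta):=\mathrm{p.v.}\!\int\log|1-\zeta/t|\,\nu(t)\,dt=\pi A\operatorname{Im}\zeta-2\sum_y\log|1-\zeta/p_y|.$$

We use the standard replacement of a density by zeros at barycentres. Starting at 0, divide the axis into intervals $\Gamma_k$ of ν-mass 1, with barycentres $t_k$. Their lengths lie between 1/A and 2/A, and each $t_k$ is at least 1/(2A) from the ends of $\Gamma_k$. Since A − ν is integrable, $t_k-k/A$ is bounded. The product

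$$F(\zeta)=\lim_{r\to\infty}\prod_{|t_k|<r}(1-\zeta/t_k)$$

therefore converges to an entire function. We have $\log|F(\zeta)|-V(\zeta)=\sum_k[e_k(\zeta)-e_k(0)]$, where

$$e_k(\zeta)=\log|\zeta-t_k|-\int_{\Gamma_k}\log|\zeta-t|\,\nu(t)\,dt.$$

If $\operatorname{dist}(\zeta,\Gamma_k)\ge1/A$, expand the integrand about $t_k$. The linear term integrates to zero, leaving $|e_k(\zeta)|\le C/(A\operatorname{dist}(\zeta,\Gamma_k))^2$. These terms have a bounded sum.

For the boundedly many other k we have $e_k(\zeta)\le C$, because $|\zeta-t_k|\le3/A$ and ν ≤ A. For the intervals near the origin we also have $e_k(0)\ge-C$, because $|t_k|\ge1/(2A)$. Hence log|F| ≤ V + C.

Set $E(\zeta)=F(\zeta)\prod_y(1-\zeta/y)^2$. By the formula for V and reflection in the real axis, E has exponential type at most πA. Furthermore, for real x and v,

$$|E(x)|\le CR(x),\qquad|E(iv)|\ge1.\tag{14}$$

The second inequality holds because every factor of E has the form 1 − ζ/t with t real.

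**[4⋆] Switching:** Let $G(\zeta)=E(\zeta)(\sin\zeta/\zeta)^2$ and τ₀ = πA + 2. Then $|G(\zeta)|\le Ce^{\tau_0|\operatorname{Im}\zeta|}$ and $|G(iv)|\ge(\sinh v/v)^2$. For Re ζ ≠ 0 define

$$s(\zeta)=\mathbf 1_{\operatorname{Re}\zeta>0}+\frac{G(\zeta)}{2\pi i}\int_{-i\infty}^{i\infty}\frac{d\xi}{G(\xi)(\xi-\zeta)}.$$

When ζ crosses the imaginary axis from left to right, the second term jumps by −1. Thus s extends to an entire function, which is real on the real axis by symmetry.

The second term has modulus at most C|G(ζ)|/|Re ζ|. The averages of log(1 + C/|Re ζ|) over circles of radius 1 are bounded. Subharmonicity of log|s| therefore gives $|s(\zeta)|\le Ce^{\tau_0|\operatorname{Im}\zeta|}$ everywhere. Every line has |λ| ≥ 1, so (14) yields

$$|s(x)-\mathbf 1_{x>0}|\le\frac{C}{1+x^2}\quad(x\in\mathbb R),\qquad|s(\lambda)-\mathbf 1_{\lambda>0}|\le\frac{C\varepsilon}{1+\lambda^2}\quad(\lambda\in\Lambda).\tag{15}$$

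**[5⋆] Assembly:** Construct such a function $s_z$ for each edge z, and put

$$S(x)=f(\min\Lambda)+\sum_z\pm s_z(x-z),$$

where each sign is that of the jump of f at z. Two edges have a line between them and are therefore at least 2 apart. By (15) there is an absolute K ≥ 1 with |S| ≤ K on the real axis and |S − f| ≤ Kε on Λ.

Fix an odd p with sin(π/2p) ≤ 1/K. The polynomial

$$\Phi(t)=\sin\!\big(p\arcsin(t\sin(\pi/2p))\big)$$

is bounded by 1 on [−K, K] and fixes 0 and 1. Hence b = Φ(S) belongs to $B_{p\tau_0}$ and differs from f by at most Cε on Λ.

By (4), jσ is admissible for the error $\varepsilon^j$. Since ε ≤ 1/4, running the construction with these values and a large absolute j proves (9).

**[6⋆] Irradiation:** Let $b\in B_\tau$, with τ = Cσ, be the profile (9). With sinc u = (sin u)/u, form Lewitan's periodization

$$b_L(\lambda)=\sum_{j\in\mathbb Z}b(\lambda+jL)\operatorname{sinc}^2\!\big(\pi(\lambda+jL)/L\big).$$

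The weights sum to 1, so $|b_L|\le1$, and $b_L(\lambda)\to b(\lambda)$ as L → ∞. By Poisson summation, $b_L$ is a trigonometric polynomial. Its frequencies are multiples of Δ = 2π/L, of modulus at most τ + Δ.

The Shinnar-Le Roux theorem [9] applies to any polynomial B of degree at most r that is bounded by 1 on the unit circle. It supplies r + 1 hard pulses, separated by delays Δ, whose propagator has off-diagonal modulus $|B(e^{-i\lambda\Delta})|$. We obtain a pulse train $W_\lambda$ of duration at most 2τ + 2Δ, with off-diagonal modulus $\beta=|b_L(\lambda)|$.

The phases of $W_\lambda$ are uncontrolled, but they can be cancelled. Reversing the train, inverting each pulse, and placing each delay between opposite hard π pulses produces $W_\lambda^{-1}$ in the same time. We can therefore form

$$W_\lambda^{-1}e^{-i\pi Z/4}W_\lambda\,e^{i\pi Z/4}.$$

The operator $W_\lambda^{-1}ZW_\lambda$ is at distance 2β from Z and $2\sqrt{1-\beta^2}$ from −Z. The product is thus within $\sqrt2\,\beta$ of the identity and within $\sqrt{2(1-\beta^2)}$ of iZ. Conjugation by a hard π/2 pulse changes iZ into iX. By (9), the error in (2) is at most ε/5 + o(1) as L → ∞, and the duration is at most 4τ + o(1).

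It remains to remove both the limit and the idealization of hard pulses. Let $\mathcal R(T)\subset\mathrm{SU}(2)^\Lambda$ be the set reached by bounded waveforms of duration at most T, and let η > 0. By compactness, some list of propagators U satisfying (2) lies in the closure of $\mathcal R(4\tau+\eta)$.

Commutators of the terms in (1) give $(\lambda^jX)_\lambda$ and $(\lambda^jY)_\lambda$ for every j ≥ 0. Since the lines are distinct, these generate the whole Lie algebra. Krener's accessibility theorem [16] states that $\mathcal R(\eta)$ then contains a non-empty open set O.

Time reversal as above puts $O^{-1}$ in the closure of $\mathcal R(2\eta)$. The open set $O^{-1}U$ therefore lies in the closure of $\mathcal R(4\tau+3\eta)$, and so meets that set. Hence $U\in\mathcal R(4\tau+4\eta)$. This proves the upper bound in (6), including the case ε = 0.

## 3 Limit on the Duration

The lower bound rests on the fact that a function which is small on the lines of a crowded interval must be small throughout it.

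Let Λ′ ⊂ Λ and $g\in B_\tau$. Suppose that g(x₀) = 1 and that, for some κ ≥ 1,

$$|g(\lambda)|\le\varepsilon,\qquad|\lambda-x_0|\le\kappa|\lambda-z|\qquad\text{for all }\lambda\in\Lambda'.$$

We claim that for σ ≥ 80τ, any disjoint intervals that are σ-crowded with respect to Λ′ satisfy

$$\sum_I\left(\frac{|I|}{|I|+\operatorname{dist}(z,I)}\right)^2\le\frac{130\,\kappa^2\tau}{\sigma}.\tag{16}$$

Take one such interval, and put $k=N_\varepsilon(I)$, counted with respect to Λ′, and G = g⁷. We choose interpolation nodes by Leja's greedy rule. For j = 1, …, k, let $\lambda_j$ maximize $|v_j|$ on Λ′ ∩ I, where

$$v_j(t)=\prod_{i<j}\frac{t-\lambda_i}{|I|}.$$

The minimality of k in (3) gives $|v_j(\lambda_j)|>\varepsilon$. In particular the nodes are distinct. The successive interpolating polynomials of G are

$$p_0=0,\qquad p_j=p_{j-1}+\big(G(\lambda_j)-p_{j-1}(\lambda_j)\big)\frac{v_j}{v_j(\lambda_j)}.$$

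The maximum of $|G-p_j|$ on Λ′ ∩ I starts at no more than ε⁷ and at most doubles at each step. Since $|v_j|\le1$ on I, we obtain $|p_k|\le2^k\varepsilon^6$ on I. By (4) and ε ≤ 1/4 we have $\varepsilon\le2^{-k/2}$, so $|p_k|\le4^{-k}$. When ε = 0 we simply have $p_k=0$.

By Bernstein's inequality, the interpolation remainder on I is at most

$$\frac{(7\tau|I|)^k}{k!}\le\Big(\frac{7e\tau}{\sigma}\Big)^k\le4^{-k}.$$

Consequently

$$|G(t)|\le2^{-k}\le2^{-\sigma|I|}\qquad(t\in I).\tag{17}$$

The function $\log|G(\zeta)|-7\tau\operatorname{Im}\zeta$ is subharmonic and non-positive in the upper half-plane. It is therefore bounded above by the Poisson integral of its boundary values:

$$\log|G(x_0+iv)|\le7\tau v+\frac v\pi\int\frac{\log|G(t)|}{(t-x_0)^2+v^2}\,dt.$$

The left side is O(v²), because G(x₀) = 1 and G′(x₀) = 0. Dividing by v and letting v decrease to zero gives

$$\int\frac{-\log|G(t)|}{(t-x_0)^2}\,dt\le7\pi\tau.\tag{18}$$

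Each I contains a line of Λ′, so |t − x₀| ≤ 2κ(|I| + dist(z, I)) on I. Inserting (17) into (18) proves (16), since 28π/ln 2 < 130.

Now let a waveform of duration T satisfy (2). Its propagator is entire in λ, with norm at most $e^{T|\operatorname{Im}\lambda|/2}$. The flip probability

$$P(\lambda)=(U_\lambda)_{21}\,\overline{(U_{\bar\lambda})_{21}}$$

therefore belongs to $B_T$ and lies in [0, 1] on the real axis. It follows that g = 4P(1 − P) belongs to $B_{2T}$, and |g| ≤ 4ε² ≤ ε on Λ.

Between the two lines adjacent to an edge z there is a point x₀ where P = 1/2. There g(x₀) = 1, and every line satisfies |λ − x₀| ≤ 2|λ − z|. By (16), σ = 4160T is admissible. This completes the proof of Theorem 1.

Only flip probabilities entered the lower bound. Leaving the phases uncontrolled, as one may when recording absolute-value spectra, therefore saves at most a constant factor.

## 4 Extension to Other Promises

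The same quantity governs the algorithm itself. Let a Boolean function on m inputs take the value 1 exactly k times, where k is promised to lie in a given subset of {0, …, m}. We wish to find a non-constant Boolean property φ(k). The Deutsch-Jozsa problem is the case k ∈ {0, m/2, m}. Let $Q_\varepsilon(\varphi)$ be the least number of quantum function calls giving error probability at most ε.

The order of $Q_\varepsilon$ is known at fixed error [17, 18], and at small error when there is no promise [19]. Exact algorithms have been studied for particular promises [20, 21]. To treat all cases together, put

$$\theta_k=\arccos(1-2k/m).$$

Let Λ consist of the points $\pm\theta_k+2\pi j$, for allowed k and integer j, with f = φ(k) at these points.

**Theorem 2.** *For every m, every promise, every non-constant φ and every 0 ≤ ε ≤ 1/4,*

$$c\,D_\varepsilon(f)\le Q_\varepsilon(\varphi)\le C\,D_\varepsilon(f).$$

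For the upper bound, an admissible σ remains admissible for Λ ∩ [−r, r]. Apply (9) and let r → ∞ along a subsequence, using Montel's theorem. Average the resulting profile over more and more translates by 2π, pass to another subsequential limit, and take the even part. These operations preserve (9) and produce an even trigonometric polynomial b of degree at most Cσ.

Thus b is an even real polynomial in a = sin(θ/2), of degree at most 2Cσ and bounded by 1 on [−1, 1]. One function call on a uniform superposition gives the value 1 with amplitude $a=\sqrt{k/m}$. For any such polynomial, quantum singular value transformation [12] gives an algorithm that accepts with probability b², using a number of calls proportional to the degree. By (9), its error is at most ε.

For the lower bound we use three published results.

- The acceptance probability of a Q-call algorithm, averaged over functions with given k, is a polynomial in k of degree at most 2Q [22].
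- A polynomial of degree q ≤ m/2 that is bounded by 1 at 0, 1, …, m is bounded by $Ce^{Cq^2/m}$ on [0, m] [23]. Its use for small errors follows [24].
- Distinguishing k from l > k with error at most 1/3 needs at least $c\big(\sqrt{m/(l-k)}+\sqrt{j(m-j)}/(l-k)\big)$ calls, where j is whichever of k, l is farther from m/2 [17].

The function k(θ) = m sin²(θ/2) satisfies $|k'|=\sqrt{k(m-k)}$. The last result therefore implies $Q_\varepsilon\ge c/|\theta_k-\theta_l|$ whenever φ(k) ≠ φ(l).

A fixed number of repetitions reduces the error to ε/4. Let P be the resulting acceptance polynomial, and set g = 4P(1 − P) at k = k(θ). This is a trigonometric polynomial of degree at most q, where q is a fixed integer multiple of $Q_\varepsilon$. It is bounded by ε on Λ, and by 1 on the grid of all θ for which k(θ) is an integer.

Grid points are at least 2/m apart, so (8) settles the case q > m/2. Assume q ≤ m/2 and fix an edge z. As before, there is a point x₀ in its gap with g(x₀) = 1, and every line satisfies

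$$|\lambda-x_0|\le2|\lambda-z|,\qquad|\lambda-z|\ge c/q.\tag{19}$$

The new difficulty is that g may be large between grid points. For 0 < α < π we use the window

$$\chi_\alpha(\theta)=\frac{\mathsf T_{2q}\big(\cos(\theta/2)/\cos(\alpha/2)\big)}{\mathsf T_{2q}\big(1/\cos(\alpha/2)\big)},$$

where $\mathsf T_{2q}$ is the Chebyshev polynomial. The window has degree q, is bounded by $\chi_\alpha(0)=1$, and is at most $2e^{-q\alpha}$ in modulus at distance α or more from 2πℤ. For α ≥ π take $\chi_\alpha=1$.

Suppose that a trigonometric polynomial equals 1 at x₀ and is bounded by L. Multiply it by $\chi_\alpha(\theta-x_0)$ with α = log(4L)/q. The product attains its maximum modulus, which is at least 1, at some point within α of x₀. Dividing by the value there gives a function bounded by 1 and equal to 1 at that point, without increasing any modulus on Λ. We call this *localization*.

If q² ≤ m, then L is an absolute constant and α ≤ C/q. By (19), estimate (16) applies to the localized function with Λ′ = Λ and κ ≤ C. Hence (5) holds at z for σ = Cq.

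If q² > m, localizing g gives a product g₁ with maximum modulus at a point x₁, where |x₁ − x₀| ≤ r = C₁q/m. We take the absolute constant C₁ to be at least 4π. Put ρ(θ) = dist(θ, πℤ), so that mρ/π ≤ |k′| ≤ mρ/2. There are two cases.

*Case ρ(x₁) ≥ 2r.* Since 1/(4q) ≤ r, we have |k′| ≥ 4q within 1/(4q) of x₁. There is therefore a grid point within that distance. The degree of g₁ is at most 2q, so Bernstein's inequality gives max|g₁| ≤ 1 + ½ max|g₁|. Thus |g₁| ≤ 2, while g₁(x₀) = 1. A second localization has α ≤ C/q, and we conclude as before.

*Case ρ(x₁) < 2r.* Let Λ′ consist of the lines with ρ ≥ 4r. These are at least r from x₀, so they satisfy |λ − x₁| ≤ 4|λ − z|. Estimate (16) applies to g₁/g₁(x₁) and Λ′.

The remaining lines lie in intervals about the multiples of π on which |k′| ≤ 2C₁q. Any interval I therefore contains at most 2 + Cq|I| of them. These lines can themselves be added to the points in (3). Hence a σ-crowded interval either is (σ/2)-crowded with respect to Λ′, or contains at least σ|I|/2 of the remaining lines.

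Take σ to be a large multiple of q. Intervals of the first kind contribute at most Cq/σ to (5), by (16). Those of the second kind have |I| ≤ 8/σ and contribute at most Cq/σ, by (7) and (19). Thus (5) holds for σ = Cq in every case, which proves Theorem 2.

Both the duration of the line-selective gate and the number of calls under any such promise can therefore be read from an arrangement of points on a frequency axis. The results are theoretical, and the constants have not been optimized. Theorem 1 assumes weak coupling, known line positions, negligible relaxation and irradiation of the target spin alone. A limit on the radio-frequency amplitude leaves its lower bound intact but may lengthen the pulse.

**Table 1.** Consequences of Theorem 1.

| Spectrum and function | Error | Minimum duration |
|---|---|---|
| Any | 1/4 | of order 1/γ |
| Any | ε > 0 | at most C log(1/ε)/γ |
| M lines spanning a width W | 0 | between cM/W and C/δ |
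| n-fold controlled gate, distinct lines, J ≤ Jⱼ ≤ 2J | 0 | of order 2ⁿ/(nJ) |
| The m clusters of Section 1 | 0 | at least c√m |
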